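\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mck}{\mathcal{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\tz}{\theta_{0}}
\newcommand{\tes}{\hat{\theta}_{n}}
\newcommand{\cT}{\overline{\Theta}}
\newcommand{\sumj}{\sum_{j=1}^{n}}
\newcommand{\diag}{\operatorname{diag}}

\title[Stable quasi-likelihood estimation: a short proof]
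{A short proof of asymptotic mixed normality for stable quasi-likelihood estimation of locally stable SDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Masuda's theorem that the stable quasi-maximum likelihood estimator is asymptotically mixed normal for a stochastic differential equation with locally $\beta$-stable noise, $\beta\in[1,2)$, sampled at high frequency on a fixed interval. A change of measure makes the noise exactly stable. One uniform estimate then expands the quasi-likelihood over the whole parameter space, which gives the rate and the limit law of the estimator together. The proof needs no local limit theorem, no martingale representation and no separate consistency argument, and it treats $\beta=1$ and $\beta>1$ alike. It also works under weaker conditions on the L\'evy measure and the coefficients.
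\end{abstract}

\maketitle

\section{Introduction}

Stochastic differential equations (SDE) with pure-jump noise describe data whose increments remain non-Gaussian at small time scales. Their transition densities are seldom explicit, so inference relies on a substitute for the likelihood. We study the one-dimensional equation
\begin{equation}\label{SDE}
dX_{t}=a(X_{t},\al)\,dt+c(X_{t-},\gam)\,dJ_{t}
\end{equation}
on a complete probability space $(\Omega,\mcf,\pr)$, in the following setting:
\begin{itemize}
\item $J$ is a symmetric pure-jump L\'evy process whose small jumps resemble those of a $\beta$-stable process, and $\beta\in[1,2)$ is known;
\item $X_{0}$ is independent of $J$, and $\mcf_{t}$ is the completion of $\sigma(X_{0},J_{s};\,s\le t)$;
\item $\theta=(\al,\gam)$ ranges over a product $\Theta=\Theta_{\al}\times\Theta_{\gam}\subset\R^{p_{\al}}\times\R^{p_{\gam}}=\R^{p}$ of bounded convex open sets, and $X$ solves \eqref{SDE} with the true value $\tz=(\al_{0},\gam_{0})\in\Theta$.
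\end{itemize}
The data are $X_{t_{0}},\dots,X_{t_{n}}$, where $t_{j}=jh$, $h=T/n$, and $T>0$ is fixed.

Masuda \cite{Mas19} proposed to maximize the likelihood of an Euler scheme with $\beta$-stable innovations. His main result \cite[Theorem 3.2]{Mas19} states that, for the resulting estimator,
\[
\big(\sqrt{n}h^{1-1/\beta}(\hat\al_{n}-\al_{0}),\ \sqrt{n}(\hat\gam_{n}-\gam_{0})\big)
\]
is asymptotically mixed normal. That proof first establishes an $L^{1}$-local limit theorem, with a rate, for $h^{-1/\beta}J_{h}$. It controls the Euler error by It\^o's formula and repeated martingale representations, and proves consistency separately for $\beta=1$ and $\beta>1$. Finally it verifies the conditions of Jacod's stable limit theorem \cite{Jac97}.

Later work has widened the scope of the theory. Cl\'ement and Gloter \cite{CleGlo19,CleGlo20} use estimating functions to treat all $\beta\in(0,2)$ and unknown $\beta$, on the basis of a total-variation estimate for the rescaled noise. Cl\'ement \cite{Cle21} compares the sampled solution with its Euler scheme in total variation, by Malliavin calculus. Kulyk and Masuda \cite{KulMas26} study least absolute deviation estimation of the drift, using a representation of the transition density and improving the rate of consistency in stages.

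Our aim is to prove the theorem of \cite{Mas19} without comparing transition densities at all. The argument rests on three observations.
\begin{enumerate}
\item On $[0,T]$ the law of $J$ is absolutely continuous with respect to that of the stable process. Tightness and stable convergence survive such a change of measure. So the limit theorems are needed only for exactly stable noise.
\item In $L^{q}$, with $q$ slightly larger than $\beta$, the normalized Euler error is $o(n^{-1/2})$ away from the finitely many large jumps. It can therefore be discarded in absolute value.
\item After its compensator is removed, the quasi-likelihood has a normalized Hessian that tends to zero uniformly on \emph{all} of $\Theta$. The compensator is an integrated Kullback--Leibler divergence, and it has a global quadratic lower bound. These two facts locate the maximizer in one step, although $\al$ and $\gam$ may have different rates.
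\end{enumerate}

The individual devices are known, and our contribution is the proof obtained by combining them. The criterion for absolute continuity is classical; see \cite[Section 33]{Sat99} and \cite[Section IV.4]{JacShi03}. We prove it by Kakutani's argument \cite{Kak48}. It has been used to pass from tempered stable to stable processes in short-time expansions \cite{FigGonHou12}, and transferring stable limits by a change of measure appears in \cite{MykZha09,BisIva19}. Estimates of the Euler error as in (2) are familiar in this field \cite{TodTau12,CleGlo19}. The splitting in (3) follows Pollard \cite{Pol85} and Spokoiny \cite{Spo12}. The central limit theorem that we need is of the type treated in \cite{Jac97,AmoJarPod23}; we prove it directly with products of exponentials, in the spirit of \cite{McL74}. Beyond textbook stochastic calculus, we quote only the classical facts on stable densities listed in Section \ref{sec_ls}.

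\medskip

We write $\D_{j}Y=Y_{t_{j}}-Y_{t_{j-1}}$, $\D Y_{t}=Y_{t}-Y_{t-}$ and $\int_{j}=\int_{t_{j-1}}^{t_{j}}$. For a matrix $M$ and a vector $v$, put $M[v]=v^{\top}Mv$ and $v^{\otimes2}=vv^{\top}$. The symbol $\lesssim$ hides a constant that does not depend on $n$, $j$ or $\theta$. For a random nonnegative definite matrix $\Sigma$, we say that $Y_{n}\to MN_{p}(0,\Sigma)$ \emph{stably} if
\begin{equation}\label{stable.def}
\E\big(Ge^{i\lam\cdot Y_{n}}\big)\to\E\big(Ge^{-\Sigma[\lam]/2}\big)\qquad\text{for all }\lam\in\R^{p},\ G\in L^{1}(\pr).
\end{equation}
Equivalently, $(Y_{n},W)$ converges in law to $(\Sigma^{1/2}N,W)$ for every random vector $W$, where $N$ is standard normal and independent of $\mcf$. Results of \cite{Mas19} are numbered as in its arXiv version.

Section \ref{sec_setup} lists the assumptions and Section \ref{sec_main} states the theorem. The change of measure is constructed in Section \ref{sec_lem.proof}, and the theorem is proved in Section \ref{sec_proof}.

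\section{Setup and assumptions}\label{sec_setup}

\subsection{The driving L\'evy process}

The standard $\beta$-stable process is the L\'evy process whose value at time $1$ has characteristic function $e^{-|u|^{\beta}}$. Let $\phi$ be the density of that value, and let $\nu_{\beta}(dz)=c_{\beta}|z|^{-1-\beta}dz$ be the L\'evy measure.

\begin{ass}[Noise]\label{A_J}
We have $\E(e^{iuJ_{t}})=\exp\{t\int(\cos uz-1)\nu(dz)\}$ for a L\'evy measure $\nu=(1+\rho)\nu_{\beta}$, where $\beta\in[1,2)$, the Borel function $\rho\ge-1$ is even, and
\begin{equation}\label{hellinger}
\int\big(\sqrt{1+\rho}-1\big)^{2}\,d\nu_{\beta}<\infty.
\end{equation}
\end{ass}

The integrand in \eqref{hellinger} is at most $1+(1+\rho)$, so the integral is always finite away from the origin. It is also at most $\rho^{2}$. Hence \eqref{hellinger} holds as soon as
\begin{equation}\label{delta}
|\rho(z)|\lesssim|z|^{\delta}\quad\text{near }0,\qquad\text{for some }\delta>\beta/2.
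\end{equation}
Assumption 2.1 of \cite{Mas19} requires this bound with some $\delta>\beta$, together with smoothness of $\rho$. It therefore implies Assumption \ref{A_J}.

\begin{lem}\label{lem_ac}
Let Assumption \ref{A_J} hold. Consider a probability space with measure $\pr_{*}$, on which $X_{0}$ has the same law as under $\pr$ and $J$ is a standard $\beta$-stable process independent of $X_{0}$. There is an $\mcf_{T}$-measurable probability density $L$ such that $(X_{0},(J_{t})_{t\le T})$ has the same law under $L\cdot\pr_{*}$ as under $\pr$.
\end{lem}

\subsection{The coefficients}

Put $a_{0}=a(\cdot,\al_{0})$ and $c_{0}=c(\cdot,\gam_{0})$.

\begin{ass}[Regularity]\label{A_coeff}
The functions $a_{0}$ and $c_{0}$ are globally Lipschitz, $c>0$, and $a$ and $c$ are twice differentiable in the parameter. For each $R>0$, the functions $1/c$, $\p_{\al}^{k}a$ and $\p_{\gam}^{k}c$ $(k=0,1,2)$ are bounded and Lipschitz on $[-R,R]\times\Theta$.
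\end{ass}

These functions extend by continuity to the closure $\cT$, and \eqref{SDE} has a unique strong solution. Assumption 2.8 of \cite{Mas19} bounds $1/c$ and the derivatives up to order two in $x$ and order three in $\theta$. By the mean value theorem it implies Assumption \ref{A_coeff}. Define
\[
\Sigma_{\al}=\frac1T\int_{0}^{T}\frac{\{\p_{\al}a(X_{t},\al_{0})\}^{\otimes2}}{c_{0}^{2}(X_{t})}\,dt,\qquad
\Sigma_{\gam}=\frac1T\int_{0}^{T}\frac{\{\p_{\gam}c(X_{t},\gam_{0})\}^{\otimes2}}{c_{0}^{2}(X_{t})}\,dt.
\]

\begin{ass}[Identifiability]\label{A_iden}
With probability one:
\begin{enumerate}
\item $\tz$ is the only $\theta\in\cT$ such that $a(X_{t},\al)=a_{0}(X_{t})$ and $c(X_{t},\gam)=c_{0}(X_{t})$ for all $t\in[0,T]$;
\item $\Sigma_{\al}$ and $\Sigma_{\gam}$ are invertible.
\end{enumerate}
\end{ass}

Part (1) is Assumption 2.9 of \cite{Mas19}, in the pathwise sense in which it is used in Section 6.3 of that paper. Part (2) is not listed there as a hypothesis, but the statement of the theorem presupposes it, because the limiting covariance contains the inverses of these matrices.

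\section{Stable quasi-likelihood estimation}\label{sec_main}

\subsection{The estimator}

Following \cite{Mas19}, define the residuals and the quasi-likelihood by
\[
\ep_{j}(\theta)=\frac{\D_{j}X-ha(X_{t_{j-1}},\al)}{h^{1/\beta}c(X_{t_{j-1}},\gam)},\qquad
\HH_{n}(\theta)=\sumj\log\frac{\phi(\ep_{j}(\theta))}{h^{1/\beta}c(X_{t_{j-1}},\gam)}.
\]
Let $\tes=(\hat\al_{n},\hat\gam_{n})$ be any measurable maximizer of $\HH_{n}$ over $\cT$.

\subsection{Main result}

Put $g=\phi'/\phi$, $k(y)=1+yg(y)$, $C_{\al}=\int g^{2}\phi\,dy$ and $C_{\gam}=\int k^{2}\phi\,dy$. Let
\[
\Gamma=\diag(C_{\al}\Sigma_{\al},\,C_{\gam}\Sigma_{\gam}),\qquad
b_{n}=h^{1-1/\beta},\qquad D_{n}=\diag(\sqrt{n}\,b_{n}I_{p_{\al}},\,\sqrt{n}\,I_{p_{\gam}}).
\]
Since $1\le\beta<2$, the sequence $b_{n}$ is bounded, and $\sqrt{n}\,b_{n}=T^{1-1/\beta}n^{1/\beta-1/2}$ grows like a positive power of $n$.

\begin{thm}\label{thm_main}
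Under Assumptions \ref{A_J}, \ref{A_coeff} and \ref{A_iden},
\[
D_{n}(\tes-\tz)=\big(\sqrt{n}h^{1-1/\beta}(\hat\al_{n}-\al_{0}),\ \sqrt{n}(\hat\gam_{n}-\gam_{0})\big)\to MN_{p}(0,\Gamma^{-1})
\]
stably, and in particular in law.
\end{thm}

\begin{rem}
By the comparisons in Section \ref{sec_setup}, Theorem \ref{thm_main} contains \cite[Theorem 3.2]{Mas19}. It also contains the variant \cite[Theorem 3.5]{Mas19}, whose rate condition forces \eqref{delta}. The moment and characteristic-function conditions of that variant are thus unnecessary. For example, exponentially tempered stable noise, with $\rho(z)=e^{-\lam|z|}-1$, satisfies \eqref{delta} with $\delta=1$.
\end{rem}

\begin{rem}
The change of measure needs a fixed horizon. We make no claim about the ergodic counterpart \cite[Theorem 3.11]{Mas19}, in which $nh\to\infty$.
\end{rem}

\section{Proof of Lemma \ref{lem_ac}}\label{sec_lem.proof}

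Write $\E_{*}$ for expectation under $\pr_{*}$. For $l\ge1$, the function $\rho_{l}(z)=\rho(z)1_{\{|z|>1/l\}}$ is $\nu_{\beta}$-integrable. Put
\[
L_{l}=\exp\Big(-T\int\rho_{l}\,d\nu_{\beta}\Big)\prod_{t\le T}\{1+\rho_{l}(\D J_{t})\}.
\]
The jumps of size larger than $1/l$ form a compound Poisson process, independent of $X_{0}$ and of the rest of $J$. Conditioning on their number shows that the weight $L_{l}$ changes the L\'evy measure of this process from $\nu_{\beta}$ to $\nu$ on $\{|z|>1/l\}$. So under $L_{l}\cdot\pr_{*}$ the law of $X_{0}$ is unchanged, and $(J_{t})_{t\le T}$ is an independent L\'evy process with exponent $\int(\cos uz-1)(1+\rho_{l})\,d\nu_{\beta}$.

The same conditioning gives $\E_{*}\prod_{t\le T}\{1+f(\D J_{t})\}=\exp(T\int f\,d\nu_{\beta})$ for every integrable $f$ vanishing near $0$. Taking $1+f=\sqrt{(1+\rho_{l})(1+\rho_{m})}$, we obtain
\[
\E_{*}\sqrt{L_{l}L_{m}}=\exp\Big\{-\frac T2\int\big(\sqrt{1+\rho_{l}}-\sqrt{1+\rho_{m}}\big)^{2}d\nu_{\beta}\Big\}.
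\]
This equals $1$ for $l=m$, and tends to $1$ as $l,m\to\infty$ by \eqref{hellinger}. Hence $\sqrt{L_{l}}$ is Cauchy in $L^{2}(\pr_{*})$, and $L_{l}$ converges in $L^{1}(\pr_{*})$ to a density $L$. The exponents above converge to $\int(\cos uz-1)\,d\nu$, which identifies the finite-dimensional distributions under $L\cdot\pr_{*}$. \qed

\section{Proof of the main result}\label{sec_proof}

\subsection{Location-scale form of the quasi-likelihood}\label{sec_ls}

We use the following classical facts \cite[Sections 14 and 30]{Sat99}. The density $\phi$ is smooth, even and positive, $\phi(y)\asymp(1+|y|)^{-1-\beta}$, and $\phi$ is a scale mixture of centered normal densities.

Every centered normal density $\psi$ satisfies $|y^{r}\psi^{(r)}(y)|\le C_{r}\psi(y/2)$, with $C_{r}$ independent of the variance. Mixing gives the same inequality for $\phi$, so $|\phi^{(r)}/\phi|\lesssim(1+|y|)^{-r}$. By the quotient rule,
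\begin{equation}\label{g.bound}
\sup_{y}\,(1+|y|)^{r+1}|g^{(r)}(y)|<\infty,\qquad r\ge0.
\end{equation}

For $u=(m,s)\in\R^{2}$, let
\[
\ell(z,u)=\log\frac{e^{-s}\phi(e^{-s}(z-m))}{\phi(z)},\qquad \mck(u)=-\int\ell(z,u)\phi(z)\,dz.
\]
With $y=e^{-s}(z-m)$ we have $\p_{u}\ell=-(e^{-s}g(y),k(y))^{\top}$. Further derivatives in $(z,m,s)$ act on functions of $y$ through $\pm e^{-s}\p_{y}$ and $-y\p_{y}$. So \eqref{g.bound} shows that
\begin{equation}\label{l.bound}
\text{$\p_{u}\ell$ and each of its derivatives are bounded for $z\in\R$ and $u$ in a compact set.}
\end{equation}
Since $\ell(z,0)=0$, the function $\ell$ is bounded there too, and $\mck$ is smooth.

Put $\eta(z)=\p_{u}\ell(z,0)=-(g(z),k(z))^{\top}$. Differentiate the identity $\int e^{\ell}\phi\,dz=1$ twice at $u=0$, and note that $gk$ is odd. This gives
\[
\p\mck(0)=-\int\eta\phi\,dz=0,\qquad \p^{2}\mck(0)=\int\eta^{\otimes2}\phi\,dz=\diag(C_{\al},C_{\gam})=:\mathcal I,
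\]
and $\mathcal I$ is positive definite. By Jensen's inequality, $\mck(u)>0$ for $u\ne0$. Hence, on each compact set,
\begin{equation}\label{KL}
\mck(u)\gtrsim|u|^{2},\qquad \mck(u)=\tfrac12\mathcal I[u]+O(|u|^{3}).
\end{equation}

Now write $\ep_{j}=\ep_{j}(\tz)$ and
\[
A(x,\al)=\frac{a(x,\al)-a_{0}(x)}{c_{0}(x)},\qquad B(x,\gam)=\log\frac{c(x,\gam)}{c_{0}(x)},\qquad
u_{n}(x,\theta)=\big(b_{n}A(x,\al),\,B(x,\gam)\big).
\]
If $(m,s)=u_{n}(X_{t_{j-1}},\theta)$, then $\ep_{j}(\theta)=e^{-s}(\ep_{j}-m)$. Therefore
\begin{equation}\label{H.form}
\HH_{n}(\theta)-\HH_{n}(\tz)=\sumj\ell\big(\ep_{j},u_{n}(X_{t_{j-1}},\theta)\big).
\end{equation}
Let $\pi(x)$ be the $p\times2$ matrix $\diag(\p_{\al}A(x,\al_{0}),\p_{\gam}B(x,\gam_{0}))$. The normalized score and the matrix $\Gamma$ are then
\[
S_{n}:=D_{n}^{-1}\p_{\theta}\HH_{n}(\tz)=\frac1{\sqrt n}\sumj\pi(X_{t_{j-1}})\eta(\ep_{j}),\qquad
\Gamma=\frac1T\int_{0}^{T}(\pi\mathcal I\pi^{\top})(X_{t})\,dt.
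\]

\subsection{Preliminary asymptotics}

Call a sequence of functions $F_{n}(x,\theta,z)$ \emph{regular} if, for each $R$, they are bounded and Lipschitz on $[-R,R]\times\cT\times\R$, uniformly in $n$. Put $\bar F_{n}(x,\theta)=\int F_{n}(x,\theta,z)\phi(z)\,dz$ and
\[
U_{n}(F_{n};\theta)=\sumj F_{n}(X_{t_{j-1}},\theta,\ep_{j})-\frac1h\int_{0}^{T}\bar F_{n}(X_{t},\theta)\,dt.
\]

\begin{prop}\label{prop}
Under Assumptions \ref{A_J} and \ref{A_coeff}:
\begin{enumerate}
\item $\sup_{\theta\in\cT}|U_{n}(F_{n};\theta)|=O_{p}(\sqrt n\log n)$ for every regular sequence $(F_{n})$;
\item $S_{n}\to MN_{p}(0,\Gamma)$ stably.
\end{enumerate}
\end{prop}

\subsubsection{Reduction to stable noise, and localization}

By conditioning, it suffices to check \eqref{stable.def} for $\mcf_{T}$-measurable $G$. Both claims then depend only on the law of $(X_{t},J_{t})_{t\le T}$.

Solve \eqref{SDE} under the measure $\pr_{*}$ of Lemma \ref{lem_ac}. Stochastic integrals of left-continuous integrands are limits in probability of Riemann sums. So the same process $X$ solves \eqref{SDE} under $L\cdot\pr_{*}$, and by uniqueness $(X,J)$ has there the same law on $[0,T]$ as under $\pr$. Tightness under $\pr_{*}$ implies tightness under $L\cdot\pr_{*}$. Likewise, \eqref{stable.def} passes from $\pr_{*}$ to $L\cdot\pr_{*}$ on replacing $G$ by $LG$.

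It is therefore enough to prove Proposition \ref{prop} under $\pr_{*}$, which we use throughout this subsection. Now
\[
Z_{j}:=h^{-1/\beta}\D_{j}J
\]
has density exactly $\phi$ and is independent of $\mcf_{t_{j-1}}$. We write $\E_{*}^{j-1}=\E_{*}(\,\cdot\,|\mcf_{t_{j-1}})$.

The events $\Omega_{R}=\{\sup_{t\le T}|X_{t}|\le R\}$ increase to an event of probability one. So we may fix $R$, and allow constants to depend on it. The process $\bar X_{t}=(-R)\vee(X_{t}\wedge R)$ is bounded and adapted, and it equals $X$ on $\Omega_{R}$.

\subsubsection{The Euler error}

\begin{lem}\label{lem_euler}
Under $\pr_{*}$,
\[
\sumj\Big(1\wedge|\ep_{j}-Z_{j}|+\frac1h\int_{j}1\wedge|X_{t}-X_{t_{j-1}}|\,dt\Big)=o_{p}(\sqrt n).
\]
\end{lem}

\begin{proof}
Since $1/\beta>1/2$, we can choose $q\in(\beta,2)$ with $2/q-1/\beta>1/2$. Let $J'$ be $J$ with its jumps of size larger than $1$ removed. By symmetry $J'$ is a martingale. Let $H$ be predictable and locally bounded. The Burkholder--Davis--Gundy inequality and the subadditivity of $x^{q/2}$ give, as in \cite[Lemma 2.1.5]{JacPro12},
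\begin{equation}\label{bdg}
\E_{*}\Big|\int_{s}^{t}H\,dJ'\Big|^{q}\lesssim\E_{*}\sum_{s<r\le t}|H_{r}\D J'_{r}|^{q}
=\int_{|z|\le1}|z|^{q}\nu_{\beta}(dz)\int_{s}^{t}\E_{*}|H_{r}|^{q}\,dr.
\end{equation}
The integral in $z$ is finite because $q>\beta$. For $t\in[t_{j-1},t_{j}]$, put
\[
Y^{j}_{t}=\bar X_{t_{j-1}}+\int_{t_{j-1}}^{t}a_{0}(\bar X_{s})\,ds+\int_{t_{j-1}}^{t}c_{0}(\bar X_{s-})\,dJ'_{s},
\]
and let
\[
r_{j}=h^{-1/\beta}\int_{j}\{a_{0}(Y^{j}_{t})-a_{0}(\bar X_{t_{j-1}})\}\,dt+h^{-1/\beta}\int_{j}\{c_{0}(Y^{j}_{t-})-c_{0}(\bar X_{t_{j-1}})\}\,dJ'_{t}.
\]
Apply \eqref{bdg} first to $Y^{j}$, and then to $r_{j}$ using the Lipschitz property of $a_{0}$ and $c_{0}$. In $L^{q}(\pr_{*})$ we get
\[
\|Y^{j}_{t}-\bar X_{t_{j-1}}\|_{q}\lesssim h^{1/q}=o(n^{-1/2}),\qquad
\|r_{j}\|_{q}\lesssim h^{-1/\beta}(h^{1+1/q}+h^{2/q})=o(n^{-1/2}),
\]
uniformly in $j$ and $t$.

On $\Omega_{R}$, if $J$ has no jump of size larger than $1$ in $(t_{j-1},t_{j}]$, then $X=Y^{j}$ on that interval and $\ep_{j}-Z_{j}=r_{j}/c_{0}(X_{t_{j-1}})$. These indices thus contribute $o_{p}(\sqrt n)$ to the sum. Every other index contributes at most $2$. The number of such indices is at most the number of large jumps in $[0,T]$, which is finite and does not depend on $n$.
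\end{proof}

\subsubsection{Proof of Proposition \ref{prop}(1)}

Let
\[
N_{n}(\theta)=\frac1{\sqrt n}\sumj\big\{F_{n}(\bar X_{t_{j-1}},\theta,Z_{j})-\bar F_{n}(\bar X_{t_{j-1}},\theta)\big\}.
\]
On $\Omega_{R}$, the quantity $\sup_{\theta}|U_{n}(F_{n};\theta)-\sqrt nN_{n}(\theta)|$ is bounded by a constant times the sum in Lemma \ref{lem_euler}. It remains to show that $\sup_{\theta}|N_{n}(\theta)|=O_{p}(\log n)$.

The terms $d_{j}$ in braces are bounded martingale differences, so $\E_{*}^{j-1}\exp(\pm d_{j}/\sqrt n)\le1+C/n$. Hence $\E_{*}\exp|N_{n}(\theta)|\le2e^{C}$ for each $\theta$. Moreover $N_{n}$ is Lipschitz with constant $O(\sqrt n)$, and $\cT$ has an $n^{-1/2}$-net with $O(n^{p/2})$ points. Summing over this net gives
\[
\E_{*}\exp\Big(\sup_{\theta}|N_{n}(\theta)|\Big)\lesssim n^{p/2}.
\]
Jensen's inequality now yields $\E_{*}\sup_{\theta}|N_{n}(\theta)|\lesssim\log n$. \qed

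\subsubsection{Proof of Proposition \ref{prop}(2)}

Fix $\lam\in\R^{p}$, and put
\[
\xi_{j}=\frac1{\sqrt n}\,\lam\cdot\pi(\bar X_{t_{j-1}})\eta(Z_{j}),\qquad V_{j}=\E_{*}^{j-1}(\xi_{j}^{2}),\qquad
V=\frac1T\int_{0}^{T}(\pi\mathcal I\pi^{\top})(\bar X_{t})[\lam]\,dt.
\]
Then $|\xi_{j}|\lesssim n^{-1/2}$, $\E_{*}^{j-1}\xi_{j}=0$, and the Riemann sums $\sum_{j}V_{j}$ converge boundedly to $V$. On $\Omega_{R}$ we have $V=\Gamma[\lam]$. Also $\lam\cdot S_{n}=\sum_{j}\xi_{j}+o_{p}(1)$ there, by Lemma \ref{lem_euler}, because $\eta$ is bounded and Lipschitz. We claim that
\begin{equation}\label{weak}
\E_{*}\Big\{G\exp\Big(i\sumj\xi_{j}+\frac V2\Big)\Big\}\to\E_{*}(G)\qquad\text{for every }G\in L^{1}(\mcf_{T},\pr_{*}).
\end{equation}
Replacing $G$ by $G1_{\Omega_{R}}e^{-V/2}$ and letting $R\to\infty$ then proves (2).

The exponential in \eqref{weak} is uniformly bounded. So it suffices to treat
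\[
G=\exp\Big(iwX_{0}+i\int_{0}^{T}f\,dJ\Big),
\]
with $w\in\R$ and $f$ a deterministic real step function. Indeed, by uniqueness of Fourier transforms these variables span a dense subspace of $L^{1}(\mcf_{T},\pr_{*})$. Put
\[
P_{j}=\exp(i\xi_{j}+V_{j}/2),\qquad Q_{j}=\exp\big\{if(t_{j-1})\D_{j}J+h|f(t_{j-1})|^{\beta}\big\}.
\]
We have $\E_{*}^{j-1}Q_{j}=1$. Taylor's formula gives $\E_{*}^{j-1}P_{j}=1+O(n^{-3/2})$ and $|P_{j}-1|\lesssim n^{-1/2}$. For any $\kappa\in(\beta/2,1)$,
\[
\E_{*}^{j-1}|Q_{j}-1|\lesssim h+\E_{*}|\D_{j}J|^{\kappa}\lesssim h^{\kappa/\beta}=o(n^{-1/2}).
\]
All these bounds are deterministic and uniform in $j$. Hence
\[
\E_{*}^{j-1}(P_{j}Q_{j})=\E_{*}^{j-1}P_{j}+\E_{*}^{j-1}\{(P_{j}-1)(Q_{j}-1)\}=1+o(1/n).
\]
The partial products of the $P_{j}Q_{j}$ are uniformly bounded, so telescoping gives
\[
\E_{*}\Big(e^{iwX_{0}}\prod_{j=1}^{n}P_{j}Q_{j}\Big)\to\E_{*}(e^{iwX_{0}})=\E_{*}(G)\exp\Big(\int_{0}^{T}|f|^{\beta}dt\Big).
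\]
By bounded convergence, the left side differs by $o(1)$ from the left side of \eqref{weak} multiplied by $\exp(\int_{0}^{T}|f|^{\beta}dt)$. This proves \eqref{weak}. \qed

\subsection{Proof of Theorem \ref{thm_main}}

We return to the original measure $\pr$. For $\theta\in\cT$, write $v=D_{n}(\theta-\tz)$ and
\[
\KK_{n}(\theta)=\frac nT\int_{0}^{T}\mck\big(u_{n}(X_{t},\theta)\big)\,dt.
\]

\subsubsection{A global expansion}

Let $F_{n}(x,\theta,z)=\ell(z,u_{n}(x,\theta))$. By \eqref{H.form},
\[
M_{n}(\theta):=\HH_{n}(\theta)-\HH_{n}(\tz)+\KK_{n}(\theta)=U_{n}(F_{n};\theta).
\]
We have $M_{n}(\tz)=0$ and, since $\p\mck(0)=0$, also $D_{n}^{-1}\p_{\theta}M_{n}(\tz)=S_{n}$. The Hessian of $M_{n}$ is $U_{n}(\p_{\theta}^{2}F_{n};\theta)$, and the blocks of $\p_{\theta}^{2}F_{n}$ are
\begin{align*}
\p_{\al}^{2}F_{n}&=b_{n}\big\{\p_{m}\ell\;\p_{\al}^{2}A+b_{n}\,\p_{m}^{2}\ell\;(\p_{\al}A)^{\otimes2}\big\},\\
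\p_{\al}\p_{\gam}F_{n}&=b_{n}\big\{\p_{m}\p_{s}\ell\;\p_{\al}A\,(\p_{\gam}B)^{\top}\big\},\\
\p_{\gam}^{2}F_{n}&=\big\{\p_{s}\ell\;\p_{\gam}^{2}B+\p_{s}^{2}\ell\;(\p_{\gam}B)^{\otimes2}\big\}.
\end{align*}
The entries of the three expressions in braces are regular, by \eqref{l.bound}, Assumption \ref{A_coeff} and the boundedness of $b_{n}$. Proposition \ref{prop}(1) therefore gives
\[
\tau_{n}:=\sup_{\theta\in\Theta}\big|D_{n}^{-1}\p_{\theta}^{2}M_{n}(\theta)D_{n}^{-1}\big|
=O_{p}\Big(\frac{\log n}{\sqrt n\,b_{n}}+\frac{\log n}{\sqrt n}\Big)=o_{p}(1).
\]
As $\Theta$ is convex, Taylor's formula for $M_{n}$ yields
\begin{equation}\label{expansion}
\big|\HH_{n}(\theta)-\HH_{n}(\tz)-S_{n}\cdot v+\KK_{n}(\theta)\big|\le\tau_{n}|v|^{2}\qquad\text{for all }\theta\in\cT.
\end{equation}

\subsubsection{The compensator}

There are a.s.\ finite and positive random variables $\chi$ and $\chi'$ such that, for all $n$ and all $\theta\in\cT$,
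\begin{equation}\label{K.bounds}
\KK_{n}(\theta)\ge\chi|v|^{2},\qquad \big|\KK_{n}(\theta)-\tfrac12\Gamma[v]\big|\le\chi'|\theta-\tz|\,|v|^{2}.
\end{equation}
To see this, fix a path of $X$ that satisfies Assumption \ref{A_iden} and is continuous at $T$, and let constants depend on it. The path is bounded, so the values $u_{n}(X_{t},\theta)$ lie in one compact set. By \eqref{KL},
\[
\KK_{n}(\theta)\gtrsim nb_{n}^{2}\cdot\frac1T\int_{0}^{T}A^{2}(X_{t},\al)\,dt+n\cdot\frac1T\int_{0}^{T}B^{2}(X_{t},\gam)\,dt.
\]
The first time average is continuous in $\al$. It vanishes only at $\al_{0}$, by right continuity of the path and Assumption \ref{A_iden}(1) applied to $(\al,\gam_{0})$. It also equals $\Sigma_{\al}[\al-\al_{0}]+O(|\al-\al_{0}|^{3})$, with $\Sigma_{\al}$ positive definite. By compactness it is at least a positive constant times $|\al-\al_{0}|^{2}$. In the same way the second average is at least a positive constant times $|\gam-\gam_{0}|^{2}$. This is the first bound in \eqref{K.bounds}.

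For the second bound, expand $A$ and $B$ at $\tz$:
\[
\sqrt n\,u_{n}(X_{t},\theta)=\pi(X_{t})^{\top}v+O(|\theta-\tz|\,|v|),\qquad n|u_{n}(X_{t},\theta)|^{3}=O(|\theta-\tz|\,|v|^{2}).
\]
Insert these into the expansion in \eqref{KL} and integrate over $t$.

\subsubsection{Rate and limit law}

Let $\hat v_{n}=D_{n}(\tes-\tz)$. By \eqref{expansion} and the first bound in \eqref{K.bounds},
\[
0\le\HH_{n}(\tes)-\HH_{n}(\tz)\le|S_{n}|\,|\hat v_{n}|-(\chi-\tau_{n})|\hat v_{n}|^{2}.
\]
Since $S_{n}=O_{p}(1)$, $\tau_{n}=o_{p}(1)$ and $\chi>0$ a.s., it follows that $\hat v_{n}=O_{p}(1)$.

Put $v_{n}^{*}=\Gamma^{-1}S_{n}=O_{p}(1)$ and $\theta_{n}^{*}=\tz+D_{n}^{-1}v_{n}^{*}$. Both $\tes$ and $\theta_{n}^{*}$ tend to $\tz$ in probability, so $\theta_{n}^{*}\in\Theta$ with probability tending to one. On that event, \eqref{expansion} and the second bound in \eqref{K.bounds} give
\begin{align*}
0\le\HH_{n}(\tes)-\HH_{n}(\theta_{n}^{*})
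&=S_{n}\cdot(\hat v_{n}-v_{n}^{*})-\tfrac12\Gamma[\hat v_{n}]+\tfrac12\Gamma[v_{n}^{*}]+o_{p}(1)\\
&=-\tfrac12\Gamma[\hat v_{n}-v_{n}^{*}]+o_{p}(1).
\end{align*}
As $\Gamma$ is a.s.\ positive definite, we conclude that
\[
D_{n}(\tes-\tz)=\Gamma^{-1}S_{n}+o_{p}(1).
\]
By Proposition \ref{prop}(2), $(S_{n},\Gamma,W)$ converges in law to $(\Gamma^{1/2}N,\Gamma,W)$ for every random vector $W$. Hence $(D_{n}(\tes-\tz),W)$ converges in law to $(\Gamma^{-1/2}N,W)$, which is the assertion of the theorem. \qed

\begin{thebibliography}{99}

\bibitem{AmoJarPod23}
C.~Amorino, A.~Jaramillo and M.~Podolskij.
Quantitative and stable limits of high-frequency statistics of L\'evy processes: a Stein's method approach.
arXiv:2302.05885, 2023.

\bibitem{BisIva19}
K.~Bisewski and J.~Ivanovs.
Zooming-in on a L\'evy process: failure to observe threshold exceedance over a dense grid.
arXiv:1904.06162, 2019.

\bibitem{Cle21}
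E.~Cl\'ement.
Hellinger and total variation distance in approximating L\'evy driven SDEs.
arXiv:2103.09648, 2021.

\bibitem{CleGlo19}
E.~Cl\'ement and A.~Gloter.
Estimating functions for SDE driven by stable L\'evy processes.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55(3):1316--1348, 2019.

\bibitem{CleGlo20}
E.~Cl\'ement and A.~Gloter.
Joint estimation for SDE driven by locally stable L\'evy processes.
\emph{Electron. J. Stat.}, 14(2):2922--2956, 2020.

\bibitem{FigGonHou12}
J.~E. Figueroa-L\'opez, R.~Gong and C.~Houdr\'e.
High-order short-time expansions for ATM option prices of exponential L\'evy models.
arXiv:1208.5520, 2012.

\bibitem{Jac97}
J.~Jacod.
On continuous conditional Gaussian martingales and stable convergence in law.
In \emph{S\'eminaire de Probabilit\'es XXXI}, Lecture Notes in Math. 1655, pages 232--246. Springer, 1997.

\bibitem{JacPro12}
J.~Jacod and P.~Protter.
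\emph{Discretization of Processes}. Springer, 2012.

\bibitem{JacShi03}
J.~Jacod and A.~N. Shiryaev.
\emph{Limit Theorems for Stochastic Processes}, second edition. Springer, 2003.

\bibitem{Kak48}
S.~Kakutani.
On equivalence of infinite product measures.
\emph{Ann. of Math.}, 49:214--224, 1948.

\bibitem{KulMas26}
O.~M. Kulyk and H.~Masuda.
LAD estimation of locally stable SDE.
arXiv:2603.28564, 2026.

\bibitem{Mas19}
H.~Masuda.
Non-Gaussian quasi-likelihood estimation of SDE driven by locally stable L\'evy process.
\emph{Stochastic Process. Appl.}, 129(3):1013--1059, 2019. arXiv:1608.06758.

\bibitem{McL74}
D.~L. McLeish.
Dependent central limit theorems and invariance principles.
\emph{Ann. Probab.}, 2:620--628, 1974.

\bibitem{MykZha09}
P.~A. Mykland and L.~Zhang.
Inference for continuous semimartingales observed at high frequency.
\emph{Econometrica}, 77(5):1403--1445, 2009.

\bibitem{Pol85}
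D.~Pollard.
New ways to prove central limit theorems.
\emph{Econometric Theory}, 1(3):295--313, 1985.

\bibitem{Sat99}
K.~Sato.
\emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{Spo12}
V.~Spokoiny.
Parametric estimation. Finite sample theory.
\emph{Ann. Statist.}, 40(6):2877--2909, 2012.

\bibitem{TodTau12}
V.~Todorov and G.~Tauchen.
Realized Laplace transforms for pure-jump semimartingales.
\emph{Ann. Statist.}, 40(2):1233--1262, 2012.

\end{thebibliography}

\end{document}
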